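\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\HH}{\mathcal H}
\newcommand{\KK}{\mathcal K}
\newcommand{\SSS}{\mathcal S}
\def\qed{\ifhmode\unskip\nobreak\fi\quad\ifmmode\Box\else$\Box$\fi}

\title{Coloring $t$-intersecting hypergraphs from their links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A vertex coloring is $c$-strong if every edge $e$ receives at least
$\min\{|e|,c\}$ colors. Hendrey, Illingworth, Kam\v{c}ev and Tan proved that
the $(t+\ell)$-strong chromatic number of a $t$-intersecting hypergraph is
polynomial in the largest $\ell$-strong chromatic number of the link of a
$t$-set, and asked for the best exponent. We show that this exponent is the
largest number of $t$-sets needed to cover a $t$-intersecting
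$(t+\ell-2)$-uniform hypergraph. We evaluate it for all $t$ when $\ell\le 4$,
and we show that it is a covering design number whenever $t\ge 3(\ell-2)^4$.
\end{abstract}

A (finite) hypergraph is {\em $t$-intersecting} if $|e\cap f|\ge t$ for all
edges $e,f$. A coloring of its vertices is {\em $c$-strong} if at least
$\min\{|e|,c\}$ colors appear on each edge $e$, and $\chi(\HH,c)$ is the least
number of colors in a $c$-strong coloring of $\HH$. The study of these
colorings on $t$-intersecting hypergraphs was started by Blais, Weinstein and
Yoshida \cite{BWY}, who showed that $\chi(\HH,t+\ell)$ is unbounded for
$\ell\ge 2$. To see this, one can add the same $t$ new vertices to all edges of
a graph with large chromatic number.

Hendrey, Illingworth, Kam\v{c}ev and Tan \cite{HIKT} proved that this is
essentially the only obstacle. The {\em link} $\HH_S$ of a vertex set $S$ has
the edges $e\setminus S$, where $S\subseteq e\in\HH$. Set
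$$\lambda(\HH)=\lambda_{t,\ell}(\HH)=\max_{|S|=t}\chi(\HH_S,\ell).$$
It is shown in \cite{HIKT} that $\chi(\HH,t+\ell)$ is at most a polynomial in
$\lambda(\HH)$ when $\HH$ is $t$-intersecting. They left open the degree of the
polynomial.

\begin{problem}\label{prob} {\rm (\cite[Problem 5.2]{HIKT})}
Given $t\ge 1$ and $\ell\ge 2$, find the smallest exponent $x=x_{t,\ell}$ such
that $\chi(\HH,t+\ell)=O(\lambda(\HH)^{x})$ for all $t$-intersecting $\HH$,
with an implied constant depending only on $t$ and $\ell$.
\end{problem}

The bounds of \cite{HIKT} give the order of magnitude
$x_{t,\ell}=\Theta(t^{\ell-2})$ for fixed $\ell$. We identify the exponent
exactly. A {\em $t$-cover} of a hypergraph $\KK$ is a family of $t$-element
sets such that each edge of $\KK$ contains one of them. Let $\tau_t(\KK)$ be the
size of a smallest $t$-cover, and for $k\ge t$ let $g(k,t)$ be the maximum of
$\tau_t(\KK)$ over all $t$-intersecting $k$-uniform hypergraphs $\KK$. The
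$t$-subsets of any one edge form a $t$-cover, so $g(k,t)\le\binom kt$.

\begin{theorem}\label{main}
For all $t\ge 1$ and $\ell\ge 2$ we have $x_{t,\ell}=g(t+\ell-2,t)$. More
precisely, let $g=g(t+\ell-2,t)$. There are constants $M$ and $u$, depending only
on $t$ and $\ell$, with the following properties.
\begin{itemize}
\item[(i)] Every $t$-intersecting $\HH$ satisfies
$\chi(\HH,t+\ell)\le M\lambda(\HH)^g$.
\item[(ii)] For every large prime $q$ there is a $t$-intersecting
$(t+\ell)$-uniform $\HH$ with $\lambda(\HH)\le q+u$ and
$\chi(\HH,t+\ell)\ge q^g$.
\end{itemize}
\end{theorem}

The function $g$ was introduced by Aharoni and Zerbib \cite{AZ} in connection
with Tuza's conjecture; see \cite{BMSSZ,P} for further bounds. Clearly
$g(t,t)=1$ and $g(k,1)=k$, and $g(t+1,t)=\lceil t/2\rceil+1$ by \cite{AZ}. Hence
$$x_{t,2}=1,\qquad x_{t,3}=\lceil t/2\rceil+1,\qquad x_{1,\ell}=\ell-1.$$
To go further, let $C(v,b,s)$ be the least number of $b$-subsets ({\em blocks})
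of a $v$-set such that every $s$-subset lies in some block. All $(t+d)$-subsets of a
$(t+2d)$-set form a $t$-intersecting hypergraph. Taking complements, its
$t$-cover number is $C(t+2d,2d,d)$. We prove that this example is the best one
for large $t$. (For the number of edges of critically intersecting hypergraphs,
a result of the same kind is due to Frankl \cite{F2}.)

\begin{theorem}\label{large}
If $d\ge 1$ and $t\ge 3d^4$, then $x_{t,d+2}=g(t+d,t)=C(t+2d,2d,d)$.
\end{theorem}

By R\"odl's theorem \cite{R}, $C(v,b,s)\sim\binom vs/\binom bs$ for fixed $b,s$.
So for fixed $d=\ell-2$ and $t\to\infty$ we get
$$x_{t,\ell}\sim \frac{d!}{(2d)!}\,t^d .$$
For $d=2$ we can treat every $t$. The exceptional value $g(4,2)=4$ is already
in \cite{AZ}.

\begin{theorem}\label{four}
We have $x_{2,4}=4$, and $x_{t,4}=g(t+2,t)=C(t+4,4,2)$ for all $t\ne 2$.
\end{theorem}

These numbers are known. Mills \cite{M} proved that for $v\ge 4$,
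\begin{equation}\label{mills}
C(v,4,2)=\left\lceil\frac v4\left\lceil\frac{v-1}3\right\rceil\right\rceil,
\end{equation}
except that for $v=7,9,10,19$ the values are $5,8,9,31$. We do not have an
explicit formula for $g(t+d,t)$ when $d\ge 3$ and $2\le t<3d^4$. A remark at the
end shows that $x_{t,\ell}=\ell^{\,t-o(1)}$ for fixed $t$ and $\ell\to\infty$.

The proof of Theorem \ref{main} uses two known results. A {\em sunflower} with
$p$ petals consists of $p$ distinct edges whose pairwise intersections are all
equal to one set $K$, the {\em kernel}. The {\em petals} are the sets
$e\setminus K$. The first result is a special case of the main theorem of
\cite{HIKT} (their Theorem 1.3 with $\ell=1$). The second is the skew version of
Bollob\'as's set-pair inequality.

\begin{theorem}\label{sun} {\rm (\cite{HIKT})}
For every $c\ge 2$ there is $M_c$ such that $\chi(\HH,c)\le M_c$ whenever $\HH$
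has no sunflower with $c$ petals and with a kernel of size at most $c-2$.
\end{theorem}

\begin{theorem}\label{skew} {\rm (\cite{F1})}
Let $A_1,\dots,A_r$ be sets of size at most $a$ and let $B_1,\dots,B_r$ be sets of
size at most $b$. If $A_j\cap B_j=\emptyset$ for all $j$ and
$A_i\cap B_j\ne\emptyset$ for all $i<j$, then $r\le\binom{a+b}a$.
\end{theorem}

We also need two simple lemmas. The first allows us to modify edges with the
help of {\em new} vertices, each of which is put into one edge only.

\begin{lemma}\label{new}
Suppose that $\KK'$ is obtained from $\KK$ by removing vertices from some edges
and adding new vertices to some edges, and that all edges of $\KK$ and $\KK'$
have size at least $t$. Then $\tau_t(\KK)\le\tau_t(\KK')$. In particular,
$\tau_t(\KK)\le g(k,t)$ if $\KK$ is $t$-intersecting and its edges have size at
most $k$.
\end{lemma}

\noindent{\bf Proof.} Take a smallest $t$-cover of $\KK'$. A member containing a
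new vertex lies in just one edge of $\KK'$; exchange it for any $t$-subset of the
corresponding edge of $\KK$. The result is a $t$-cover of $\KK$. For the last
statement, fill up every edge to size $k$ with new vertices. \qed

\medskip
The second lemma describes how the edges are placed with respect to two edges
that intersect as little as possible.

\begin{lemma}\label{types}
Let $d\ge 1$ and let $\KK$ be $t$-intersecting and $(t+d)$-uniform. Suppose that
$A,B$ are edges with $|A\cap B|=t$. Put $T=A\cap B$ and $X=A\cup B$, and say that
an edge $K$ has {\em type} $|T\setminus K|$.
\begin{itemize}
\item[(a)] An edge of type $i$ has at least $i$ vertices in each of
$A\setminus T$ and $B\setminus T$. Hence $i\le d$, and every edge of type $d$ is
of the form $X\setminus I$ with $I\subseteq T$, $|I|=d$.
\item[(b)] Let $K_0$ be an edge not contained in $X$. Then $|T\setminus K_0|\le d-1$,
and $I$ meets $T\setminus K_0$ for every edge $X\setminus I$ of type $d$.
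\end{itemize}
\end{lemma}

\noindent{\bf Proof.} An edge of type $i$ has $t-i$ vertices in $T$ and at least
$t$ vertices in each of $A$ and $B$. Thus it has at least $t+i$ vertices in $X$,
and (a) follows. In (b), $K_0$ cannot have type $d$, by (a). Since
$|K_0\cap X|\le t+d-1$, the inclusion $I\subseteq K_0$ would give
$|K_0\cap(X\setminus I)|\le t-1$, which is impossible. \qed

\bigskip
\noindent{\bf Proof of Theorem \ref{main}.} Set $c=t+\ell$ and $k=c-2$, so that
$g=g(k,t)$. Parts (i) and (ii) together show that $x_{t,\ell}=g$.

(i) We select sunflowers of $\HH$ one after the other, each with $c$ petals. Their
kernels $K_1,K_2,\dots$ will have size at most $k$ and will form a
$t$-intersecting family. Suppose that $j\ge 0$ sunflowers have been selected. By
Lemma \ref{new}, the family $\{K_1,\dots,K_j\}$ has a $t$-cover $\SSS_j$ with at
most $g$ members; we take $\SSS_0=\emptyset$. Let $\HH_j$ consist of those edges
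$e\in\HH$ for which
\begin{center}
$|e\cap K_i|\ge t$ for all $i\le j$, and $e$ contains no member of $\SSS_j$.
\end{center}
If $\HH_j$ has no sunflower with $c$ petals and with a kernel of size at most $k$,
we stop. Otherwise we select such a sunflower and call its kernel $K_{j+1}$.

The new kernel has at least $t$ vertices, since it is the intersection of two
edges. Let $i\le j$. As $|K_i|<c$, some petal of the new sunflower is disjoint
from $K_i$. The edge with this petal belongs to $\HH_j$, so
$|K_{j+1}\cap K_i|\ge t$. Thus the kernels remain $t$-intersecting.

Let $A_j$ be the family of $t$-subsets of $K_j$ and let $B_j=\SSS_{j-1}$. Then
$A_j\cap B_j=\emptyset$, because $K_j$ lies in an edge of $\HH_{j-1}$. Also
$A_i\cap B_j\neq\emptyset$ for $i<j$, because $\SSS_{j-1}$ covers $K_i$. By
Theorem \ref{skew} the process stops with $r\le R$ sunflowers, where
$$R=\binom{\binom kt+g}{g}.$$

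We now give three kinds of colorings of $V(\HH)$, corresponding to the three
possibilities for an edge $e$. Giving the petals different colors, as in Case~2,
is a device from \cite{HIKT}.

\smallskip
\noindent{\bf Case 1.} The edge $e$ contains some $S\in\SSS_r$.

\noindent Take an $\ell$-strong coloring of $\HH_S$ with at most $\lambda(\HH)$
colors, and give $t$ further distinct colors to the vertices of $S$. Every edge
$e\supseteq S$ gets at least $t+\min\{|e|-t,\ell\}=\min\{|e|,c\}$ colors.

\smallskip
\noindent{\bf Case 2.} We have $|e\cap K_i|<t$ for some $i\le r$.

\noindent Color the petals of the $i$-th sunflower with $1,\dots,c$, one color for
each, and color all other vertices with $1$. Since $\HH$ is $t$-intersecting,
every edge $e$ with $|e\cap K_i|<t$ meets all the petals, so it gets $c$ colors.

\smallskip
\noindent{\bf Case 3.} The edge $e$ belongs to $\HH_r$.

\noindent The process has stopped, so by Theorem \ref{sun} there is a coloring
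with at most $M_c$ colors that is $c$-strong on $\HH_r$.

\smallskip
We have defined at most $g$ colorings in Case 1, at most $R$ in Case 2 and one in
Case 3. Assign to each vertex the vector of its colors in all of them. An edge
has at least as many colors in this product coloring as in any factor, so the
product is $c$-strong. The number of colors is at most
$$(\lambda(\HH)+t)^g\,c^R M_c\le (t+1)^g c^R M_c\,\lambda(\HH)^g.$$

(ii) As in the examples of \cite{BWY,HIKT}, we join the edges of graphs to fixed
sets. Let $\KK$ be a $t$-intersecting $k$-uniform hypergraph with
$\tau_t(\KK)=g$. Let $U$ be its vertex set and $u=|U|$. Take a prime
$q\ge\binom ut$, and assign distinct elements $\alpha_S\in\mathbb F_q$ to the
$t$-subsets $S$ of $U$. Let $Q$ be the set of the $q^g$ polynomials over
$\mathbb F_q$ of degree less than $g$. The hypergraph $\HH$ has vertex set
$U\cup Q$ (a disjoint union), and its edges are the sets $K\cup\{f,f'\}$ such that
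\begin{center}
$K\in\KK$, \ $f,f'\in Q$, \ and \ $f(\alpha_S)\ne f'(\alpha_S)$ for every
$t$-subset $S$ of $K$.
\end{center}
This hypergraph is $c$-uniform and $t$-intersecting.

Two distinct polynomials $f,f'\in Q$ agree in at most $g-1$ points. Hence the
sets $S$ with $f(\alpha_S)=f'(\alpha_S)$ do not form a $t$-cover of $\KK$. Some
$K\in\KK$ contains none of them, and then $K\cup\{f,f'\}$ is an edge. In a
$c$-strong coloring the vertices of an edge have distinct colors, so all vertices
of $Q$ have distinct colors. Thus $\chi(\HH,c)\ge q^g$.

Now let $S$ be any set of $t$ vertices. Color $U\setminus S$ with distinct colors
that are used nowhere else. If $S\subseteq U$, give each $f\in Q$ the color
$f(\alpha_S)$. If $S$ meets $Q$, then every edge of $\HH_S$ has at most one vertex
in $Q$, and we use a single color on $Q\setminus S$. In both cases no color is
repeated on an edge of $\HH_S$. Therefore $\lambda(\HH)\le q+u$. \qed

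\bigskip
\noindent{\bf Proof of Theorem \ref{large}.} By Theorem \ref{main} and the example
given before Theorem \ref{large}, it is enough to prove that
$\tau_t(\KK)\le C(t+2d,2d,d)$ for every $t$-intersecting $(t+d)$-uniform $\KK$.

We begin with a reduction that is valid for all $t,d\ge 1$. We may assume that
$\KK$ has at least two edges. If any two edges have more than $t$ common vertices,
fix two of them. In the first, replace the common vertices one by one with new
vertices, and stop as soon as some two edges meet in exactly $t$ vertices. The
hypergraph stays $t$-intersecting, and by Lemma \ref{new} its $t$-cover number
does not decrease. So we may assume that there are edges $A,B$ as in Lemma
\ref{types}, and we use the notation of that lemma. Since $|X|=t+2d$, we are done
if all edges lie in $X$. From now on, $K_0$ is an edge not contained in $X$.

Put $n_i=C(t+d+i,2i,i)$ for $0\le i\le d$. Thus $n_0=1$, and $n_d$ is the bound we
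want. We claim that
\begin{equation}\label{step}
n_{i-1}\le\theta n_i\quad(1\le i\le d),\qquad\mbox{where }\ \theta=\frac{2}{3d^2}.
\end{equation}
The proof starts with Sch\"onheim's argument \cite{S}. In a covering with $n_i$
blocks, some point lies in at most $2in_i/(t+d+i)$ blocks. Deleting the point from
these blocks, we get sets of size $2i-1$ that cover all $(i-1)$-subsets of the
other points. In each of these sets mark $i$ points, and replace the set by the
$i$ subsets obtained by omitting one marked point. An $(i-1)$-set misses a marked
point, so it is still covered. Hence $n_{i-1}\le 2i^2n_i/t$, and (\ref{step})
follows from $t\ge 3d^4$.

We shall use that $C(v,2i,i)\le n_i$ for $2i\le v\le t$. Indeed, we can restrict
the blocks of a covering to $v$ points and then fill them up to size $2i$. The
edges of $\KK$ are now covered according to their type.

\smallskip
\noindent{\bf Case 1.} Edges of type $i\le d-1$.

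\noindent Cover the $i$-subsets of $T$ by at most $n_i$ blocks of size $2i$. Take
all $t$-sets
$$(T\setminus D)\cup A'\cup B',$$
where $D$ is a block and $A'\subseteq A\setminus T$, $B'\subseteq B\setminus T$
have size $i$. An edge $K$ of type $i$ contains one of them: choose
$D\supseteq T\setminus K$, and choose $A',B'$ inside $K$ by Lemma \ref{types}(a).
We have used at most $\binom di^2n_i$ sets.

\smallskip
\noindent{\bf Case 2.} Edges of type $d$.

\noindent For each $y\in T\setminus K_0$, cover the $(d-1)$-subsets of
$T\setminus\{y\}$ by at most $n_{d-1}$ blocks of size $2d-2$. Extend each block to
a $2d$-subset of $X$ containing $y$, and take its complement in $X$, which is a
$t$-set. By Lemma \ref{types}(b), every edge $X\setminus I$ of type $d$ contains
one of these complements, and there are at most $(d-1)n_{d-1}$ of them.

\smallskip
Adding up, with $s=d-i$, and using (\ref{step}) and $\binom ds\le d^s/s!$, we get
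$$\frac{\tau_t(\KK)}{n_d}\le\sum_{s=1}^d\binom ds^2\theta^s+(d-1)\theta
\le\sum_{s\ge 1}\frac{(2/3)^s}{(s!)^2}+\frac{2(d-1)}{3d^2}
\le\frac45+\frac16<1,$$
as required. \qed

\bigskip
\noindent{\bf Proof of Theorem \ref{four}.} By (\ref{mills}) and its listed
exceptions, $C(t+4,4,2)\ge t+2$ for all $t\ne 2$, while $C(6,4,2)=3$. The seven
complements of the lines of the Fano plane are $2$-intersecting, and every pair of
points lies in two of them. So $g(4,2)\ge 4$. It is therefore enough to prove
$$g(t+2,t)\le\max\{t+2,\ C(t+4,4,2)\}.$$
By the reduction in the previous proof, we may assume that we are in the situation
of Lemma \ref{types} with $d=2$ and that some edge $K_0$ is not contained in $X$.
We show that then $\tau_t(\KK)\le t+2$.

Write $A\setminus T=\{a_1,a_2\}$ and $B\setminus T=\{b_1,b_2\}$. For $y\in T$ put
$T_y=T\setminus\{y\}$, and for distinct $y,z\in T$ put $T_{yz}=T\setminus\{y,z\}$.
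The set $T$ covers the edges of type $0$. An edge of type $1$ is the union of some
$T_y$ and a triple disjoint from $T$. Let $E_y$ be the family of triples that
occur with $T_y$. Each triple contains some $a_i$ and some $b_j$. Since $\KK$ is
$t$-intersecting,
\begin{equation}\label{cross}
|e\cap e'|\ge 2\quad\mbox{whenever } e\in E_y,\ e'\in E_z,\ y\ne z.
\end{equation}
Let $Y$ be the set of those $y\in T$ for which some triple of $E_y$ has a vertex
outside $X$. By Lemma \ref{types}(b), every edge $X\setminus I$ of type $2$
satisfies $Y\subseteq I$.

\smallskip
\noindent{\bf Case 1.} $Y=\emptyset$.

\noindent Now $K_0$ has type $0$, so by Lemma \ref{types}(b) there are no edges of
type $2$. The edge $K_0$ has at most one vertex in $X\setminus T$. The edges of
type $1$ lie in $X$ and meet $K_0$ in at least $t$ vertices. So if there are any,
this vertex, say $v$, exists and belongs to all of them. The sets $T$ and
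$T_y\cup\{v\}$ $(y\in T)$ form a $t$-cover.

\smallskip
\noindent{\bf Case 2.} $Y=\{y\}$.

\noindent We may assume that $\{a_1,b_1,w\}\in E_y$ with $w\notin X$. For $z\ne y$
the triples of $E_z$ avoid $w$, so by (\ref{cross}) they contain $a_1$ and $b_1$.
Hence the $t-1$ sets $T_{yz}\cup\{a_1,b_1\}$ $(z\in T_y)$ cover the corresponding
edges, as well as all edges of type $2$. Together with $T$, $T_y\cup\{a_1\}$ and
$T_y\cup\{a_2\}$ they form a $t$-cover of size $t+2$.

\smallskip
\noindent{\bf Case 3.} $|Y|\ge 2$.

\noindent There is at most one edge of type $2$. Suppose first that every nonempty
$E_y$ has a vertex $v_y$ common to its triples. Then we take $T$, the sets
$T_y\cup\{v_y\}$, and one more set for the edge of type $2$.

Suppose now that the triples of some nonempty $E_z$ have no common vertex. Choose
$y\in Y\setminus\{z\}$. We may assume that $\{a_1,b_1,w\}\in E_y$ with $w\notin X$.
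By (\ref{cross}), each triple of $E_z$ contains two of $a_1,b_1,w$. One of the
triples avoids $a_1$ and one avoids $b_1$, and these must be $\{a_2,b_1,w\}$ and
$\{a_1,b_2,w\}$. In particular $z\in Y$, so the only possible edge of type $2$ is
$X\setminus\{y,z\}$. The two triples have only $w$ in common. Hence (\ref{cross})
forces $w$ into every triple of $E_{y'}$ for $y'\ne z$. The triples of $E_z$ that
avoid $w$ contain $a_1$ and $b_1$. Thus the sets
$$T,\qquad T_{y'}\cup\{w\}\ \ (y'\in T),\qquad T_{yz}\cup\{a_1,b_1\}$$
form a $t$-cover of size $t+2$. This completes the last case. \qed

\bigskip
We close with the remark on fixed $t$. A routine random construction shows that
the bound $g(k,t)\le\binom kt$ is then sharp up to a power of $\ln k$. Let $k$ be
large and $q=\lfloor k/(24t\ln k)\rfloor$. Take $k$ disjoint classes of size $q$,
and choose $q^t$ independent random sets, each with one uniformly chosen vertex in
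every class. The expected intersection of two of them is $k/q\ge 24t\ln k$. By
Chernoff's inequality, they share fewer than $t$ vertices with probability at most
$k^{-3t}$, and there are at most $k^{2t}$ pairs. Put $L=\lceil\ln k\rceil$. A given
$t$-set lies in at least $L$ of the chosen sets with probability at most
$\binom{q^t}{L}q^{-tL}\le 1/L!$, and there are at most $k^{2t}=o(L!)$ such $t$-sets.
So some outcome is $t$-intersecting and has $t$-cover number at least $q^t/\ln k$.
By Theorem \ref{main}, for fixed $t$ and large $\ell$,
$$\Omega\!\left(\frac{\ell^{\,t}}{(\ln \ell)^{t+1}}\right)\le x_{t,\ell}\le\binom{t+\ell-2}{t}.$$

\begin{thebibliography}{99}

\bibitem{AZ} R. Aharoni, S. Zerbib, A generalization of Tuza's conjecture,
{\em J. Graph Theory} 94 (2020), 445--462.

\bibitem{BMSSZ} A. Basit, D. McGinnis, H. Simmons, M. Sinnwell, S. Zerbib,
Improved bounds on a generalization of Tuza's conjecture,
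{\em Electron. J. Combin.} 29 (2022).

\bibitem{BWY} E. Blais, A. Weinstein, Y. Yoshida, Semi-strong colouring of
intersecting hypergraphs, {\em Combin. Probab. Comput.} 23 (2014), 1--7;
arXiv:1203.2868.

\bibitem{F1} P. Frankl, An extremal problem for two families of sets,
{\em European J. Combin.} 3 (1982), 125--127.

\bibitem{F2} P. Frankl, Critically intersecting hypergraphs.

\bibitem{HIKT} K. Hendrey, F. Illingworth, N. Kam\v{c}ev, J. Tan, When
$t$-intersecting hypergraphs admit bounded $c$-strong colourings,
arXiv:2406.13402.

\bibitem{M} W. H. Mills, On the covering of pairs by quadruples I, II,
{\em J. Combin. Theory Ser. A} 13 (1972), 55--78, and 15 (1973), 138--166.

\bibitem{P} A. Parker, New bounds on a generalization of Tuza's conjecture,
arXiv preprint, 2024.

\bibitem{R} V. R\"odl, On a packing and covering problem,
{\em European J. Combin.} 6 (1985), 69--78.

\bibitem{S} J. Sch\"onheim, On coverings, {\em Pacific J. Math.} 14 (1964),
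1405--1411.

\end{thebibliography}
\end{document}
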